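# A short proof that Grothendieck topologies are the extensional presentations of the form of sieves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferguson and Janelidze proved that Grothendieck topologies on a small category correspond to short exact sequences of distributivity forms whose middle term is the form of sieves. We give a short proof from the definitions, including the version for strong distributivity forms. It rests on one formula, which recovers the order on the image of a morphism out of the form of sieves from the kernel of that morphism.

## 1. Introduction

**Known results.** The theorem proved here is the main theorem of Ferguson and Janelidze [1, Theorem 3.1]. Theirs is the only earlier proof I know. It first constructs the covering form and the saturation form of a topology and checks their axioms [1, Theorem 1.8]. It then treats each direction of the correspondence by comparing the images of two indexed joins. The strong version is deduced from [1, Theorem 2.13]. That result rests on the construction of arbitrary cokernels by least distributivity congruences and generated distributivities [1, Lemma 1.4, Definition 2.6, Theorem 2.7].

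Several related correspondences are older. Grothendieck topologies correspond to Lawvere–Tierney topologies on the presheaf topos [4, V.4], and so to internal sublocales of its subobject classifier (see Wrigley [5]). On a poset they correspond to quotients of the frame of down-sets (see Lindenhovius [3, Appendix B]). The theorem of [1] asks for universal properties against arbitrary distributivity forms, whose fibres need not have joins. We use none of these results.

**What is new.** The contribution is a simpler proof of the full theorem. We observe that every morphism $r$ out of the form of sieves satisfies

$$
rS\le rT\quad\Longleftrightarrow\quad r(f^*T)=\top\ \text{ for every } f\in S. \tag{$\star$}
$$

This takes two lines to prove, and it does three jobs.

- The case $rS=\top$ is the locality axiom for the kernel of $r$.
- The right side depends only on the kernel, and does so monotonically. This gives the universal property of the cokernel.
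- Read from right to left, it prescribes the order on the quotient by a given topology. That quotient then inherits its distributive laws from sieves.

No general cokernels, generated congruences or generated distributivities are needed. The same argument proves the ordinary and the strong versions. Section 4 compares the two proofs step by step.

**Sources of the ideas.** The covering relation and the closure of a sieve are classical [4, III.2 and III.7], and Lemma 3 reproves the facts about them that we need. According to the introduction of [1], Ferguson's thesis uses the covering relation to order classes of sieves. Formula $(\star)$ is an elementary counterpart of the fact that the subobject classifier is the free sup-lattice on one generator (Joyal and Tierney [2]). The expression for $rS$ from which we derive it is recorded in the final remarks of [1], as Theorem 4.1(iii).

## 2. Definitions and statement

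Fix a small category $\mathcal C$. The definitions below are those of [1], in the indexed language used there.

### Distributivity forms

Let $F$ be a functor from $\mathcal C^{\mathrm{op}}$ to meet-semilattices with top $\top$, and write $f^*$ for $F(f)$. Take a small family of arrows $f_i:X_i\to X$ and elements $A_i\in F(X_i)$. For $U\in F(X)$ we write $U=\nabla_i(A_i,f_i)$ if, for all $C\in F(X)$,

$$
U\le C\quad\Longleftrightarrow\quad A_i\le f_i^*C\ \text{ for all } i. \tag{1}
$$

This datum is a *presentation*, and its *terms* are $U$ and the $A_i$.

A *distributivity form* is such a functor with a class of presentations, called *admissible*, satisfying the following conditions.

- **(D1)** Each $A=\nabla(A,1_X)$ is admissible, and admissibility is invariant under bijective reindexing.
- **(D2)** If $U=\nabla_i(A_i,f_i)$ and all $A_i=\nabla_k(B_{ik},g_{ik})$ are admissible, so is $U=\nabla_{i,k}(B_{ik},f_ig_{ik})$.
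- **(D3)** If $U=\nabla_i(A_i,f_i)$ is admissible and $C\in F(X)$, then $U\wedge C=\nabla_i(A_i\wedge f_i^*C,f_i)$ is an admissible presentation.

When $\mathcal C$ has pullbacks, the form is *strong* if it also satisfies:

- **(D4)** If $U=\nabla_i(A_i,f_i)$ is admissible, $h:Y\to X$, and $hf_i'=f_ih_i$ are pullback squares, then $h^*U=\nabla_i(h_i^*A_i,f_i')$ is an admissible presentation.

A *morphism* is a natural transformation that preserves finite meets and sends admissible presentations to admissible presentations. This defines a category $\mathbf{DFrm}$. The strong forms make up a full subcategory $\mathbf{SDFrm}$.

### Short exact sequences

The following notions apply in either category. A morphism is *null* if all its values are $\top$. A *kernel* of $r$ is a morphism $k$ with $rk$ null, through which every $u$ with $ru$ null factors uniquely. *Cokernels* are defined dually. Both are unique up to unique isomorphism.

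A sequence $K\xrightarrow{k}F\xrightarrow{q}Q$ is *short exact* if $k$ is a kernel of $q$ and $q$ is a cokernel of $k$. A morphism from it to $K'\xrightarrow{k'}F\xrightarrow{q'}Q'$ is a pair of morphisms $(a,b)$ with $k'a=k$ and $bq=q'$.

An *extensional presentation* of $F$ is an isomorphism class of such short exact sequences in $\mathbf{DFrm}$. A *strong extensional presentation* is the same in $\mathbf{SDFrm}$.

### Sieves and topologies

Let $\mathscr S(X)$ be the set of sieves on $X$, ordered by inclusion, with $f^*S=\{g: fg\in S\}$. Its top is the maximal sieve, and $f^*S=\top$ exactly when $f\in S$. All presentations in $\mathscr S$ are declared admissible.

For any collection $K$ of sieves, and sieves $S,T$ on the same object, put

$$
S\preceq_K T\quad\Longleftrightarrow\quad f^*T\in K\ \text{ for all } f\in S.
$$

A *Grothendieck topology* is a collection $J$ of sieves such that:

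- **(T1)** every maximal sieve is in $J$;
- **(T2)** if $S\in J$, then every $f^*S$ is in $J$;
- **(T3)** if $S\in J$ and $S\preceq_J T$, then $T\in J$.

For a topology $J$, let $j_JT=\{f:f^*T\in J\}$ be the set of arrows *covered* by $T$. It is a sieve by (T2). Call $T$ *saturated* if $j_JT=T$. We attach two objects to $J$, both with the order and inverse images of $\mathscr S$.

- The *covering form* $J$ consists of the sieves in $J$. Its admissible presentations are the presentations in $\mathscr S$ with all terms in $J$.
- The *saturation form* $\mathscr L_J$ consists of the saturated sieves. Its admissible presentations are $j_J(\bigcup_i f_iT_i)=\nabla_i(T_i,f_i)$, for all small families with each $T_i$ saturated. Here $fT=\{fg:g\in T\}$.

That $\mathscr S$, $J$ and $\mathscr L_J$ are distributivity forms is part of what we prove.

**Theorem** (Ferguson–Janelidze).

**(a)** *For every Grothendieck topology $J$, the sequence*
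$$
E_J:\qquad J\hookrightarrow\mathscr S\xrightarrow{\ q_J\ }\mathscr L_J,\qquad q_J(S)=j_JS,
$$
*is short exact in $\mathbf{DFrm}$. Thus the kernel consists of the covering sieves, and the cokernel identifies two sieves exactly when they cover the same arrows.*

**(b)** *Every short exact sequence with middle term $\mathscr S$ is isomorphic to some $E_J$.*

**(c)** *A morphism $E_J\to E_{J'}$ exists if and only if $J\subseteq J'$, and it is then unique.*

**(d)** *If $\mathcal C$ has pullbacks, then $\mathscr S$, $J$ and $\mathscr L_J$ are strong, and (a)–(c) also hold in $\mathbf{SDFrm}$.*

Hence $J\mapsto E_J$ is a bijection from topologies to extensional presentations of $\mathscr S$, and also to strong ones when $\mathcal C$ has pullbacks. Part (c) makes its naturality precise: it is an equivalence from the poset of topologies to the category of short exact sequences with middle term $\mathscr S$. In particular, the isomorphism in (b) is unique.

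## 3. The proof

Whenever all presentations are admissible, (D1) and (D2) are automatic. Indeed, (D1) is immediate from (1), and (D2) follows by applying (1) twice.

**Lemma 1.** *In $\mathscr S$ we have $\nabla_i(S_i,f_i)=\bigcup_i f_iS_i$. Moreover, $\mathscr S$ is a distributivity form, strong if $\mathcal C$ has pullbacks.*

*Proof.* The sieve $U=\bigcup_i f_iS_i$ satisfies (1), because $f_iS_i\subseteq C$ means $S_i\subseteq f_i^*C$. Both sides of (D3) consist of the composites $f_ig$ with $g\in S_i$ and $f_ig\in C$. For (D4), an arrow $t$ lies in $h^*U$ exactly when $ht=f_ig$ for some $i$ and $g\in S_i$. By the pullback property, this holds exactly when $t=f_i'v$ for some $i$ and some $v$ with $h_iv\in S_i$. ∎

For a morphism $r:\mathscr S\to H$, put $K_r=\{S:rS=\top\}$.

**Lemma 2** (from morphisms to topologies). *Every morphism $r:\mathscr S\to H$ satisfies*
$$
rS\le rT\quad\Longleftrightarrow\quad S\preceq_{K_r}T. \tag{$\star$}
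$$
*The collection $K_r$ is a topology. Its covering form is a distributivity form, strong if $\mathcal C$ has pullbacks, and $K_r\hookrightarrow\mathscr S$ is a kernel of $r$.*

*Proof.* By Lemma 1, $S=\nabla_{f\in S}(\top,f)$, so $rS=\nabla_{f\in S}(\top,f)$ in $H$. By (1), $rS\le rT$ holds exactly when $\top\le f^*rT=r(f^*T)$ for all $f\in S$. This is $(\star)$.

Since $r$ preserves top, meets and inverse images, $K_r$ is closed under these operations. This gives (T1) and (T2). If $S\in K_r$ and $S\preceq_{K_r}T$, then $\top=rS\le rT$ by $(\star)$. This gives (T3).

A presentation in $\mathscr S$ with all terms in $K_r$ still satisfies (1) in $K_r$. The rules (D1)–(D4) create new terms only by meets and inverse images, so $K_r$ inherits them from $\mathscr S$. Finally, a morphism $u:G\to\mathscr S$ has $ru$ null exactly when its values lie in $K_r$. It then sends admissible presentations to presentations with all terms in $K_r$, so it factors uniquely through the inclusion. ∎

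**Lemma 3** (from topologies to morphisms). *Let $J$ be a topology. Then $\mathscr L_J$ is a distributivity form, strong if $\mathcal C$ has pullbacks, and $q_J$ is a fibrewise surjective morphism with $K_{q_J}=J$. Every presentation in $\mathscr L_J$ is admissible and is the image of a presentation in $\mathscr S$.*

*Proof.* Write $j=j_J$ and ${\preceq}={\preceq_J}$. By definition, $S\preceq T$ means $S\subseteq jT$.

*Order.* By (T1), $S\subseteq T$ implies $S\preceq T$. To see that $\preceq$ is transitive, let $R\preceq S\preceq T$ and $f\in R$. Then $f^*S\in J$. Also $f^*S\preceq f^*T$, since $fg\in S$ implies $g^*f^*T\in J$. Hence $f^*T\in J$ by (T3).

It follows that
$$
jS\subseteq jT\quad\Longleftrightarrow\quad S\preceq T. \tag{2}
$$
From left to right use $S\subseteq jS\subseteq jT$, and from right to left use $jS\preceq S\preceq T$. Applying (2) to $S\preceq jS\preceq S$ gives $jjS=jS$. So the image of $j$ is exactly $\mathscr L_J$. Also $jT=\top$ exactly when $jT$ contains the identity, that is, when $T\in J$.

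*Operations.* We have $j\top=\top$. We also have $h^*jT=jh^*T$, since both sides are $\{g:(hg)^*T\in J\}$.

For meets, put $R=jS\cap jT$. Then
$$
R\preceq R\cap S\preceq S\cap T,
$$
because $f^*(R\cap S)=f^*S\in J$ for $f\in R$, and $f^*(S\cap T)=f^*T\in J$ for $f\in R\cap S$. Thus $jS\cap jT\subseteq j(S\cap T)$, and (2) gives the reverse inclusion. So $\mathscr L_J$ is closed under top, meets and inverse images, and $j$ preserves them.

For presentations, put $U=\bigcup_i f_iS_i$. Then
$$
U\preceq T\quad\Longleftrightarrow\quad S_i\preceq f_i^*T\ \text{ for all } i,
$$
since both sides say that $(f_ig)^*T\in J$ for all $i$ and $g\in S_i$. By (2), this says that $jU\subseteq jT$ exactly when $jS_i\subseteq f_i^*jT$ for all $i$. That is, $jU=\nabla_i(jS_i,f_i)$ in $\mathscr L_J$.

*Axioms.* Taking the $S_i$ saturated shows that the presentations in $\mathscr L_J$ are exactly those declared admissible, and that each is the image of one in $\mathscr S$. So (D1) and (D2) are automatic. Since $j$ is surjective and preserves $\wedge$, $f^*$ and $\nabla$, applying it to the identities (D3) and (D4) in $\mathscr S$ yields all their instances in $\mathscr L_J$. ∎

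**Proof of the Theorem.**

(a) By Lemmas 2 and 3, the inclusion $\iota:J\to\mathscr S$ is a kernel of $q_J$. Let $r:\mathscr S\to H$ have $r\iota$ null, so that $J\subseteq K_r$. Applying $(\star)$ to $q_J$ and to $r$ gives
$$
q_JS\le q_JT\ \Longrightarrow\ S\preceq_JT\ \Longrightarrow\ S\preceq_{K_r}T\ \Longrightarrow\ rS\le rT.
$$
As $q_J$ is surjective, $r=\bar r\,q_J$ for a unique family of maps $\bar r$. It preserves top, meets and inverse images, because $r$ and the surjection $q_J$ do. Every presentation in $\mathscr L_J$ is the $q_J$-image of a presentation in $\mathscr S$, and $\bar r$ sends it to the $r$-image of the latter, which is admissible. So $\bar r$ is a morphism, and $q_J$ is a cokernel of $\iota$.

(b) Let $K\xrightarrow{k}\mathscr S\xrightarrow{q}Q$ be short exact. By Lemma 2, $J=K_q$ is a topology and $\iota:J\to\mathscr S$ is a kernel of $q$. So $k=\iota a$ for an isomorphism $a$, and $q$ is therefore a cokernel of $\iota$. By (a), so is $q_J$. Hence $q_J=bq$ for an isomorphism $b$.

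(c) The first component of a morphism $E_J\to E_{J'}$ forces $J\subseteq J'$. Conversely, if $J\subseteq J'$, then $q_{J'}\iota$ is null. The kernel property in $E_{J'}$ and the cokernel property in $E_J$ then give the two components, uniquely.

(d) The three forms are strong by Lemmas 1–3. Since $\mathbf{SDFrm}$ is full and has the same null morphisms, a kernel or cokernel diagram in $\mathbf{DFrm}$ whose objects are strong is also one in $\mathbf{SDFrm}$. This gives (a) there. The proofs of (b) and (c) introduce no objects other than covering and saturation forms, so they apply unchanged. ∎

## 4. Comparison with the original proof

| Step | Proof in [1] | Proof above |
|---|---|---|
| A kernel satisfies locality | Compare the images of $B\cap R=\nabla_{f\in B}(f^*R,f)$ and $B=\nabla_{f\in B}(\top,f)$, then use upward closure | Put $rS=\top$ in $(\star)$ |
| $q_J$ is a cokernel | A second comparison of two presentations | $(\star)$ and $J\subseteq K_r$ |
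| The covering form | Checked directly from quoted properties of covering sieves, and obtained again as a kernel | Obtained once, as a kernel |
| The saturation form and $q_J$ | Prove the nucleus laws and the identity $j(fR)=j(f\,jR)$, check (D1)–(D4) in turn, then show that $q_J$ preserves presentations | Show from (2) that $q_J$ preserves the operations, after which the axioms are automatic or inherited |
| The strong version | Construct all cokernels by least congruences and generated distributivities, then show that they inherit (D4) | Fullness of $\mathbf{SDFrm}$ |

The general constructions of [1] have other uses in that paper, but its main theorem does not depend on them.

The proof also gives a first isomorphism theorem for the form of sieves. An arbitrary morphism of distributivity forms factors as a cokernel followed by a morphism that reflects $\top$, and this second factor need not be injective [1, Theorem 2.9]. For morphisms out of $\mathscr S$ it always is.

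**Corollary.** *Every morphism $r:\mathscr S\to H$ is $q_J$ followed by a fibrewise order embedding, where $J=K_r$. If $r$ is fibrewise surjective, then it is a cokernel.*

*Proof.* When $J=K_r$, the three implications in the proof of (a) are equivalences, so $\bar r$ is an order embedding. If $r$ is surjective, then $\bar r$ is a natural order isomorphism. Its inverse preserves finite meets and presentations, and all presentations in $\mathscr L_J$ are admissible. So $\bar r$ is an isomorphism of distributivity forms, and $r=\bar r\,q_J$ is a cokernel. ∎
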